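\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks, citecolor=black, linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ch}{\operatorname{Ch}}
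\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Sharp estimates for well localized operators]{Sharp two weight estimates with matrix and operator measures for well localized operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact constant in the two weight $T1$ theorem of Bickel, Culiuc, Treil and Wick. If a well localized operator of radius $r$ satisfies their testing conditions with constant $1$ for a pair of $d\times d$ matrix measures, then its norm is at most $4d+\sqrt{2r+1}$, and this is best possible for every $d$ and $r$. The bound is a special case of a dimension-free estimate in terms of the singular values of the testing operators. That estimate holds for operator-valued measures, uses one testing condition fewer, and is sharp for every prescribed sequence of singular values. We also show that the best constant in the matrix weighted Carleson Embedding Theorem is $4d^2$, and we obtain two weight bounds for Haar shifts of optimal order in both dimension and complexity.
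\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper determines how the best constant in the inequality
\[
\|T(\bW f)\|_{L^2(\bV)}\le C\|f\|_{L^2(\bW)}
\]
depends on the testing constants of a well localized operator $T$. The measures $\bW$, $\bV$ take values in the non-negative operators on a Hilbert space of dimension $d\le\infty$. Definitions are collected in Sections \ref{s:measures} and \ref{s:operators}.

For scalar measures, the testing characterization of this inequality is due to Nazarov, Treil and Volberg \cite{NTV}. Matrix weights satisfying additional assumptions were treated in \cite{BW}. Bickel, Culiuc, Treil and Wick \cite[Theorem 4.2]{BCTW} then proved, for arbitrary $d\times d$ matrix measures and operators of radius $r$, that
\begin{equation}\label{old}
\|T\|\le C(d)^{1/2}(\fT_1+\fT_1^*)+(r+1)^{1/2}(\fT_2+\fT_2^*)+\fT_3 .
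\end{equation}
The numbers $\fT_k$, $\fT_k^*$ are testing constants, recalled in Section \ref{s:main}, and $C(d)$ is the constant in the matrix weighted Carleson Embedding Theorem of Culiuc and Treil \cite{CT}. The value quoted in \cite{BCTW} is $\ee\, d^3(d+1)^2$, and the question of the optimal growth is raised there. A later version of \cite{CT} gives $4\ee^2d^2$, and Kraus, Moucha and Roth \cite{KMR} lowered this to $4d^2$. To our knowledge, their bound was known to be sharp only for $d=1$. In the unweighted case the constant grows just like a power of $\log d$, see \cite{NPTV}.

Our main result, Theorem \ref{t:main}, replaces \eqref{old} by
\begin{equation}\label{new}
\|T\|\le 2(\fS+\fS^*)+\max\bigl\{(2r+1)^{1/2}\,\fT_2,\ \fT_3\bigr\}.
\end{equation}
Here $\fS=\sum_j\sup_Q s_j(\Theta_Q)$, where $s_j(\Theta_Q)$ are the singular values of the operator that tests $T$ on the functions $\1_Qe$. One always has $\fS\le d\,\fT_1$, but the dimension itself no longer appears, and $d=\infty$ is allowed. The dual condition with constant $\fT_2^*$ is not assumed.

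Theorem \ref{t:sharp} shows that the terms $2\fS$, $2\fS^*$ and $(2r+1)^{1/2}\fT_2$ can be approached simultaneously, whatever the prescribed singular values. Consequently, the best constant in the theorems of \cite{BCTW} is exactly $4d+\sqrt{2r+1}$, and the best constant in the embedding theorem is exactly $4d^2$. For Haar shifts, Theorem \ref{t:Haar} gives a bound in which the coefficient of the testing constants does not depend on the complexity, and every coefficient has the optimal order.

The proofs use several known ideas. The splitting of $T$ into two paraproducts and a band part comes from \cite{NTV,BCTW}. The paraproducts are estimated with the Bellman function with a parameter from \cite{CT}, where it is credited to Nazarov and traced to \cite{NPTV}. In place of the polynomial Bernstein inequality of \cite{KMR}, we use an interpolation formula of M.~Riesz type for rational functions with prescribed poles, cf.\ \cite{BE,LMR}. The extremal examples are suggested by control theory. There, the gain of a stable, strictly proper, time-invariant system is at most twice the sum of its Hankel singular values \cite{Gl}, with equality for scalar state space symmetric systems, see \cite{OR} and its references. No result from control theory is needed below.

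Statements of \cite{BCTW} are numbered as in its arXiv version.

\section{Setup: operator measures and weighted martingale differences}\label{s:measures}

\subsection{Cubes}
Let $(\cX,\cF,\sigma)$ be a $\sigma$-finite measure space, with $\cF$ generated by an atomic filtration $\{\cF_n\}_{n\in\Z}$. The atoms of $\cF_n$ have finite measure and form a countable partition $\cD_n$ of $\cX$. They are called cubes of rank $n$, and $\cD$ is the collection of all cubes.

As in \cite{BCTW}, a cube carries its rank $\rk Q$ with it, and $R\subset Q$ includes the requirement $\rk R\ge\rk Q$. We write $\Ch^kQ$ for the cubes $R\subset Q$ of rank $\rk Q+k$, and $Q^{(k)}$ for the ancestor of $Q$ of rank $\rk Q-k$. We put $\Ch Q=\Ch^1Q$ and $|Q|=\sigma(Q)$. The measure $\sigma$ matters only for Haar shifts.

\subsection{Operator measures}
Let $\cH$ be a separable Hilbert space over $\F=\R$ or $\C$, of dimension $d\le\infty$. An \emph{operator measure} $\bW$ assigns a bounded non-negative operator on $\cH$ to each measurable subset of a finite union of cubes, and is weakly countably additive. The space $L^2(\bW)$ is the Hilbert space generated by the functions $\1_Qe$, $Q\in\cD$, $e\in\cH$, with
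\[
\La\1_Qe,\1_Rv\Ra=\La\bW(Q\cap R)e,v\Ra_\cH .
\]
For $d<\infty$ this is the usual weighted space, by \cite[Lemma 8.1]{BCTW}. Multiplication by $\1_Q$ is an orthogonal projection, and $\1_Q=\sum_{R\in\Ch Q}\1_R$ strongly. Subscripts on norms are omitted when the space is clear.

\subsection{Martingale differences}
Let $\cE_Q^\bW$ be the closure of $\{\1_Qe:e\in\cH\}$, and let $\E_Q^\bW$ be the orthogonal projection onto it. Note that $\dim\cE_Q^\bW\le d$ and that $\1_R\cE_Q^\bW\subset\cE_R^\bW$ for $R\subset Q$. The operators
\[
\Delta_Q^\bW=\sum_{R\in\Ch Q}\E_R^\bW-\E_Q^\bW
\]
are mutually orthogonal projections, and the projections $\E_k^\bW=\sum_{Q\in\cD_k}\E_Q^\bW$ increase with $k$.

Let $\cL_k^\bW$ be the algebraic span of the spaces $\cE_Q^\bW$ with $\rk Q\le k$, and let $\cL^\bW=\bigcup_k\cL_k^\bW$. If $f\in\cE_P^\bW$, then $\Delta_Q^\bW f=0$ unless $Q$ is a proper ancestor of $P$. Hence, for $f\in\cL^\bW$, only finitely many $\Delta_Q^\bW f$ with $\rk Q$ above a given bound are non-zero. Moreover $\E_k^\bW f\in\cL_k^\bW$ and $\Delta_Q^\bW f\in\cL^\bW_{\rk Q+1}$.

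\section{Setup: well localized operators and Haar shifts}\label{s:operators}

\subsection{Well localized operators}
An operator $T$ \emph{acting formally} from $L^2(\bW)$ to $L^2(\bV)$ is a sesquilinear form $\La Tf,g\Ra=\La f,T^*g\Ra$ on $\cL^\bW\times\cL^\bV$ such that
\begin{equation}\label{wcont}
\La Tu,g\Ra=\sum_{R\in\Ch Q}\La T\1_Ru,g\Ra,\qquad u\in\cE_Q^\bW,\quad g\in\cL^\bV,
\end{equation}
and such that the same holds for $T^*$. In \cite{BCTW} these operators are denoted by $T_\bW$ and $T^*_\bV$. An expression such as $\Delta_R^\bV Tu$ stands for the functional $g\mapsto\La Tu,\Delta_R^\bV g\Ra$. We identify it with a vector when it is bounded.

\begin{defin}[\cite{BCTW}]\label{d:wl}
The operator $T$ is \emph{$r$-lower triangular} if $\Delta_R^\bV Tu=0$ for all $u\in\cE_Q^\bW$ in each of the following cases:
\begin{enumerate}
\item $R\not\subset Q$ and $\rk R\ge\rk Q+r$;
\item $R\not\subset Q^{(r+1)}$ and $\rk R\ge\rk Q-1$.
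\end{enumerate}
It is \emph{well localized with radius $r$} if $T$ and $T^*$ are $r$-lower triangular, and the form vanishes on $\cE_Q^\bW\times\cE_R^\bV$ whenever $Q$ and $R$ have no common ancestor.
\end{defin}

We use this definition through the next lemma. Its second part is what allows us to drop a testing condition.

\begin{lm}\label{l:loc}
Let $T$ be well localized with radius $r$.
\begin{enumerate}
\item If $u\in\cL^\bW_{\rk R+1}$, then $\Delta_R^\bV Tu=\Delta_R^\bV T(\1_{R^{(r)}}u)$. The same holds for $T^*$.
\item If $|\rk Q-\rk R|\le r$ and $R\not\subset Q^{(r)}$, then $\Delta_R^\bV T\Delta_Q^\bW=0$.
\end{enumerate}
\end{lm}

\begin{proof}
For (i), it suffices to take $u\in\cE_P^\bW$ with $\rk P\le\rk R+1$. We use downward induction on $\rk P$. There is nothing to prove when $P\subset R^{(r)}$, so assume $P\not\subset R^{(r)}$.

If $\rk P=\rk R+1$, then $P^{(r+1)}$ and $R^{(r)}$ are different cubes of the same rank. Both sides then vanish, the left one by case (ii) of Definition \ref{d:wl}. If $\rk P$ is smaller, expand $u$ over the children of $P$ by \eqref{wcont} and apply the induction hypothesis to each term. At most one child of $P$ meets $R^{(r)}$, and that child contains $R^{(r)}$. This gives (i).

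In (ii), the cube $R$ is disjoint from $Q^{(r)}$, because $\rk R\ge\rk Q^{(r)}$. If $\rk R\le\rk Q$, apply (i) to $T^*$, the cube $Q$ and the function $\Delta_R^\bV g$. If $\rk R>\rk Q$, then $\rk R^{(r)}>\rk Q^{(r)}$, so $R^{(r)}$ is also disjoint from $Q^{(r)}$. In this case apply (i) to $u=\Delta_Q^\bW f$.
\end{proof}

\subsection{Haar shifts}\label{s:shifts}
Here $d<\infty$. A \emph{generalized big Haar shift of complexity $r$} will always mean a finite sum $T=\sum_QT_Q$ of integral operators with bounded scalar kernels $K_Q$. Each $K_Q$ is supported on $Q\times Q$, is constant on $R\times R'$ for $R,R'\in\Ch^{r+1}Q$, and satisfies $|K_Q|\le|Q|^{-1}$. We write
\[
T_\bW f=T(\bW f),\qquad T^Q=\sum_{R\subset Q}T_R,\qquad
[\bV,\bW]_{A_2}=\sup_Q|Q|^{-2}\|\bV(Q)^{1/2}\bW(Q)^{1/2}\|^2 .
\]
We need two facts from \cite{BCTW}. By Lemma 3.6 there, $T_\bW$ is well localized with radius $r$, even without the normalization $|K_Q|\le|Q|^{-1}$. By Lemma 7.1 there, with this normalization,
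\begin{equation}\label{block}
\|(T_Q)_\bW\|_{L^2(\bW)\to L^2(\bV)}\le d^{1/2}[\bV,\bW]_{A_2}^{1/2}.
\end{equation}

\section{Main results}\label{s:main}

\subsection{Estimates of well localized operators}
Let $T$ be well localized with radius $r$. Its \emph{testing operators} are
\[
\Theta_Q:\cE_Q^\bW\to L^2(\bV),\qquad
\Theta_Qu=\sum_{R\subset Q,\ \rk R\ge\rk Q+r}\Delta_R^\bV Tu .
\]
Let $s_1(\Theta)\ge s_2(\Theta)\ge\dots$ denote the singular values of $\Theta$, and put
\begin{equation}\label{SN}
\fS=\sum_{j\ge1}\sup_{Q\in\cD}s_j(\Theta_Q),\qquad
\fN=\sup_{Q\in\cD}\sum_{j\ge1}s_j(\Theta_Q)\le\fS .
\end{equation}
Both numbers are infinite if some $\Theta_Q$ is unbounded. The same objects for $T^*$ are denoted by $\Theta'_Q$, $\fS^*$ and $\fN^*$. Finally, let
\[
D_Q^{\bW,r}=\Bigl\{\sum_{R\in\Ch^rQ}\Delta_R^\bW f:\ f\in\cL^\bW\Bigr\}.
\]

\begin{thm}\label{t:main}
Let $\bW$, $\bV$ be operator measures, $d\le\infty$, and let $T$ be well localized with radius $r$. Assume the following.
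\begin{enumerate}
\item $\fS<\infty$ and $\fS^*<\infty$.
\item For all $Q\in\cD$ and $f_Q\in D_Q^{\bW,r}$,
\[
\Bigl\|\sum_{R\subset Q,\ \rk R\le\rk Q+2r}\Delta_R^\bV Tf_Q\Bigr\|\le\fT_2\|f_Q\|.
\]
\item Every cube has infinitely many ancestors $Q$ such that $|\La Tu,v\Ra|\le\fT_3\|u\|\|v\|$ for all $u\in\cE_Q^\bW$, $v\in\cE_Q^\bV$.
\end{enumerate}
Then $T$ extends to a bounded operator, and
\[
\|T\|_{L^2(\bW)\to L^2(\bV)}\le2(\fS+\fS^*)+\max\bigl\{(2r+1)^{1/2}\fT_2,\ \fT_3\bigr\}.
\]
In both the hypothesis and the conclusion, $\fS$ may be replaced by $\ee\fN$, and $\fS^*$ by $\ee\fN^*$.
\end{thm}

By symmetry, one may assume the dual of (ii) instead of (ii). Its constant is denoted by $\fT_2^*$.

Let us compare this with \cite{BCTW}, where $d<\infty$. Theorem 4.1 there assumes that, for all $Q$, $e\in\F^d$ and $f_Q\in D_Q^{\bW,r}$,
\begin{equation}\label{oldtest}
\|\1_QT\1_Qe\|\le\fT_1\|\1_Qe\|,\qquad\|\1_QTf_Q\|\le\fT_2\|f_Q\|,
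\end{equation}
together with both dual conditions. These imply (iii) for every $Q$, with $\fT_3=\min\{\fT_1,\fT_1^*\}$. Theorem 4.2 there replaces the outer factor $\1_Q$ in \eqref{oldtest} by the smaller projection $\sum_{R\subset Q}\Delta_R^\bV$, and assumes (iii) for every $Q$. In either case our condition (ii) holds with the same constant. Also $\fS\le d\,\fT_1$, since $\Theta_Q$ has rank at most $d$ and norm at most $\fT_1$.

\begin{cor}\label{c:exact}
Under the hypotheses of \cite[Theorem 4.1]{BCTW} or of \cite[Theorem 4.2]{BCTW},
\[
\|T\|\le2d(\fT_1+\fT_1^*)+\max\bigl\{(2r+1)^{1/2}\min\{\fT_2,\fT_2^*\},\ \fT_3\bigr\}.
\]
For either theorem, and for all $d\ge1$ and $r\ge0$, the supremum of $\|T\|$ over all filtrations, measures and operators with testing constants at most $1$ equals
\[
4d+\sqrt{2r+1}.
\]
\end{cor}

The upper bounds follow from Theorem \ref{t:main}. The lower bound follows from the next theorem, applied with $\tau_j=\tau_j'=\beta=1$, after dividing $T$ by $1+\varepsilon$.

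\begin{thm}\label{t:sharp}
Let $r\ge0$, $\tau_1\ge\dots\ge\tau_d>0$, $\tau'_1\ge\dots\ge\tau'_d>0$, $\beta\ge0$ and $\varepsilon>0$. There exist a filtration in which each cube has at most two children, real $d\times d$ matrix measures $\bW$, $\bV$, and a well localized operator $T$ of radius $r$ such that
\[
s_j(\Theta_Q)\le\tau_j,\quad s_j(\Theta'_Q)\le\tau'_j\quad\text{for all $j\le d$, $Q\in\cD$},\qquad \fT_2,\fT_2^*\le\beta,\qquad\fT_3=0
\]
in the notation of Theorem \ref{t:main}, and
\[
\|T\|\ge2\sum_{j=1}^d(\tau_j+\tau'_j)+(2r+1)^{1/2}\beta-\varepsilon .
\]
Moreover, the conditions \eqref{oldtest} and their duals hold with the constant $\max\{\tau_1,\tau_1',\beta\}+\varepsilon$.
\end{thm}

\subsection{Applications to Haar shifts}

\begin{thm}\label{t:Haar}
Let $d<\infty$, and let $T$ be a generalized big Haar shift of complexity $r$. Suppose that $\|(T^Q)_\bW\1_Qe\|_{L^2(\bV)}\le\fT\|\1_Qe\|_{L^2(\bW)}$ for all $Q$ and $e$, and that the dual condition holds with constant $\fT^*$. Then
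\[
\|T_\bW\|\le2d(\fT+\fT^*)+\sqrt3\min\{\fT,\fT^*\}+2\sqrt3\,(r+1)\,d^{1/2}[\bV,\bW]_{A_2}^{1/2}.
\]
Conversely, fix $d$ and $r$, and suppose that $\|T_\bW\|\le C_1\fT+C_1^*\fT^*+C_2[\bV,\bW]_{A_2}^{1/2}$ for all filtrations, measures and shifts. Then $C_1,C_1^*\ge2d$ and $C_2\ge(r+1)(d/2)^{1/2}$.
\end{thm}

Even with $C(d)=4d^2$, the coefficients in \cite[Theorem 4.5]{BCTW} have order $d+r^{1/2}$ and $d^{3/2}r+d^{1/2}(r+1)^{3/2}$. In the scalar dyadic estimate \cite[Theorem 3.4]{HPTV}, which tests $\1_QT\1_Q$, they have order $r+1$ and $(r+1)^2$.

\subsection{Remarks about the hypotheses}

\begin{rem}
For $d<\infty$, the hypotheses of Theorem \ref{t:main} are also necessary for boundedness. For $d=\infty$, condition (i) is only sufficient. However, Theorem \ref{t:sharp} shows that a bound $s_j(\Theta_Q)\le\tau_j$ with $\sum_j\tau_j=\infty$ cannot control $\|T\|$. It also shows that the best coefficient of $\fN$ lies between $2$ and $2\ee$. We have not determined this coefficient.
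\end{rem}

\begin{rem}
Condition (iii) cannot be omitted, even when the measures of large cubes tend to infinity, contrary to the second part of \cite[Remark 4.3]{BCTW}. Consider Lebesgue measure and the dyadic intervals in $(0,\infty)$. The form $\La Tf,g\Ra=\int f\int\overline g$ satisfies $\Delta_RT=0$ and $\Delta_RT^*=0$ for all $R$, but it is unbounded.
\end{rem}

\section{Weighted paraproducts and their estimates}

\subsection{The embedding theorem}

\begin{thm}\label{t:CET}
Let $\bW$ be an operator measure. For each $Q\in\cD$, let $B_Q$ be a bounded operator from $\cE_Q^\bW$ to a Hilbert space. Define
\[
\Theta_Qu=(B_R\1_Ru)_{R\subset Q},\qquad u\in\cE_Q^\bW,
\]
with values in the orthogonal sum of the target spaces, and define $\fS$, $\fN$ by \eqref{SN}. Then
\[
\sum_{Q\in\cD}\|B_Q\E_Q^\bW f\|^2\le4\min\{\fS,\ee\fN\}^2\|f\|^2,\qquad f\in L^2(\bW).
\]
\end{thm}

\begin{proof}
Assume $\fN<\infty$ and fix $f$. It suffices to estimate the sum over a finite set of cubes, so replace $B_Q$ by $0$ outside this set. Then compose each remaining $B_Q$ with the orthogonal projection onto the span of $B_Q\E_Q^\bW f$. This does not change the sum and does not increase any $s_j(\Theta_Q)$.

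We may therefore assume that the $B_Q$ are linear functionals, only finitely many of them non-zero. Let $n$ be the largest rank of the operators $M_Q=\Theta_Q^*\Theta_Q$. We may assume $n\ge1$.

\emph{The Bellman function.} For $t>0$ let
\[
\cB_t(Q)=\max_{u\in\cE_Q^\bW}\bigl\{2\operatorname{Re}\La f,u\Ra-\|u\|^2-t\|\Theta_Qu\|^2\bigr\}.
\]
This is the function of \cite{CT}, written without coordinates. We have $0\le\cB_t(Q)\le\|\1_Qf\|^2$, and the maximum is attained at $u_Q(t)=(I+tM_Q)^{-1}\E_Q^\bW f$. Put $\Phi_Q(t)=B_Qu_Q(t)$.

For $R\in\Ch Q$, use $\1_Ru_Q(t)$ as a competitor in the definition of $\cB_t(R)$. Since
\[
\|\Theta_Qu\|^2=|B_Qu|^2+\sum_{R\in\Ch Q}\|\Theta_R\1_Ru\|^2,
\]
we obtain $\sum_{R\in\Ch Q}\cB_t(R)\ge\cB_t(Q)+t|\Phi_Q(t)|^2$. Summing over $Q$ and telescoping in the rank gives
\begin{equation}\label{bell}
\sum_{Q\in\cD}t|\Phi_Q(t)|^2\le\|f\|^2,\qquad t>0 .
\end{equation}

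The quantity to be estimated is $\sum_Q|\Phi_Q(0)|^2$. The functional $B_Q$ vanishes on $\ker M_Q$. Hence the spectral decomposition of $M_Q$ gives
\[
\Phi_Q=\frac{p_Q}{q_Q},\qquad q_Q(t)=\prod_{j=1}^n\bigl(1+t\,s_j(\Theta_Q)^2\bigr),
\]
where $p_Q$ is a polynomial of degree less than $n$.

\emph{The bound with $\fS$.} Apply Lemma \ref{l:Riesz} of the Appendix with $\tau_j=\sup_Qs_j(\Theta_Q)>0$, $1\le j\le n$. The nodes $t_k$ and weights $\nu_k$ do not depend on $Q$, and $\sum_k\nu_k\le2\fS$. The polynomial $q$ of that lemma satisfies $q\ge q_Q>0$ on $(0,\infty)$. By the Cauchy--Schwarz inequality,
\[
|\Phi_Q(0)|^2=|p_Q(0)|^2\le2\fS\sum_k\nu_kt_k\frac{|p_Q(t_k)|^2}{q(t_k)^2}\le2\fS\sum_k\nu_k\,t_k|\Phi_Q(t_k)|^2 .
\]
Summing over $Q$ and using \eqref{bell} gives the bound $4\fS^2\|f\|^2$.

\emph{The bound with $\fN$.} We adapt the argument of Nazarov and Sodin in \cite[Lemma 2.2]{CT}. For $y>0$, let $\dd\mu=\pi^{-1}y(x^2+y^2)^{-1}\dd x$, a probability measure on $\R$. For $\zeta\in\C$,
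\[
\int\log|x-\zeta|\,\dd\mu(x)=\log\bigl|\operatorname{Re}\zeta+i(y+|\operatorname{Im}\zeta|)\bigr|\ge\log|\zeta| .
\]
Factoring the polynomials, we find
\begin{gather*}
\log|p_Q(0)|\le\int\log|p_Q(x^2)|\,\dd\mu,\qquad\int\log|x|\,\dd\mu=\log y,\\
\int\log q_Q(x^2)\,\dd\mu=2\sum_j\log\bigl(1+y\,s_j(\Theta_Q)\bigr)\le2y\fN .
\end{gather*}
Therefore $\log|\Phi_Q(0)|\le\int\log|x\Phi_Q(x^2)|\,\dd\mu-\log y+2y\fN$. By Jensen's inequality,
\[
|\Phi_Q(0)|^2\le y^{-2}\ee^{4y\fN}\int x^2|\Phi_Q(x^2)|^2\,\dd\mu(x).
\]
Take $y=1/(2\fN)$, sum over $Q$, and use \eqref{bell} with $t=x^2$.
\end{proof}

\begin{cor}\label{c:CET}
Let $C(d)$ be the smallest constant such that, for all filtrations, all $d\times d$ matrix measures $\bW$ and all matrices $A_Q\ge0$ with $\sum_{R\subset Q}\bW(R)A_R\bW(R)\le\bW(Q)$ for every $Q$,
\[
\sum_Q\Bigl\|A_Q^{1/2}\int_Q\dd\bW f\Bigr\|^2\le C(d)\|f\|^2_{L^2(\bW)} .
\]
Then $C(d)=4d^2$.
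\end{cor}

The inequality $C(d)\le4d^2$ is the result of \cite{KMR}. It is also the case $B_Qu=A_Q^{1/2}\int_Q\dd\bW u$ of Theorem \ref{t:CET}, in which $\fS\le d$. The reverse inequality is proved in Section \ref{s:model}.

\subsection{Estimates of the paraproducts}

\begin{lm}\label{l:para}
Let $T$ be well localized with radius $r$. For $f\in\cL^\bW$, $g\in\cL^\bV$ and $N\in\Z$,
\[
\Bigl|\sum_{\rk R\ge N}\La T\E^\bW_{\rk R-r}f,\Delta_R^\bV g\Ra\Bigr|\le2\min\{\fS,\ee\fN\}\|f\|\|g\| .
\]
\end{lm}

\begin{proof}
Assume $\fN<\infty$. Let $B_Qu=\sum_{R\in\Ch^rQ}\Delta_R^\bV Tu$ for $u\in\cE_Q^\bW$. If $Q\subset P$, $R\in\Ch^rQ$ and $u\in\cE_P^\bW$, then $\Delta_R^\bV T\1_Qu=\Delta_R^\bV Tu$ by Lemma \ref{l:loc}(i). Hence
\[
\sum_{Q\subset P}\|B_Q\1_Qu\|^2=\|\Theta_Pu\|^2,
\]
where $\Theta_P$ is the testing operator of $T$. So the numbers $\fS$, $\fN$ of Theorem \ref{t:CET} coincide with those of $T$.

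By Lemma \ref{l:loc}(i) again, $\Delta_R^\bV T\E^\bW_{\rk R-r}f=\Delta_R^\bV T\E^\bW_{R^{(r)}}f$. The sum in the statement thus equals
\[
\sum_{\rk Q\ge N-r}\Bigl\La B_Q\E_Q^\bW f,\sum_{R\in\Ch^rQ}\Delta_R^\bV g\Bigr\Ra .
\]
Now apply the Cauchy--Schwarz inequality and Theorem \ref{t:CET}.
\end{proof}

\section{Estimates of well localized operators}

We now prove Theorem \ref{t:main}. Having a common ancestor is an equivalence relation on $\cD$, and $T$ is the orthogonal sum of its restrictions to the equivalence classes. So it suffices to estimate $\La Tf,g\Ra$ for unit vectors $f\in\cL^\bW$, $g\in\cL^\bV$ built from subcubes of one cube $Q_0$. Put
\[
F_k=\E_k^\bW f,\qquad f_k=F_{k+1}-F_k,\qquad G_k=\E_k^\bV g,\qquad g_k=G_{k+1}-G_k .
\]
For large $k$ we have $F_k=f$ and $G_k=g$. Also,
\[
\La TF_{k+1},G_{k+1}\Ra-\La TF_k,G_k\Ra=\La TF_k,g_k\Ra+\La Tf_k,G_k\Ra+\La Tf_k,g_k\Ra .
\]
On the right side, substitute $F_k=F_{k-r}+\sum_{k-r\le m<k}f_m$ and the same formula for $G_k$. Summing over $k\ge N$ gives the finite expansion
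\begin{equation}\label{expand}
\La Tf,g\Ra=\sum_{k\ge N}\La TF_{k-r},g_k\Ra+\sum_{k\ge N}\La Tf_k,G_{k-r}\Ra+\sum_{k\ge N-r}\La Tf_k,h_k\Ra+\La TF_N,G_N\Ra .
\end{equation}
Here $h_k$ is the sum of the $g_m$ with $|m-k|\le r$ and $\max\{k,m\}\ge N$.

Let $\alpha=\lim\|F_k\|$ and $\alpha'=\lim\|G_k\|$ as $k\to-\infty$. Then $\sum_k\|f_k\|^2=1-\alpha^2$ and $\sum_k\|g_k\|^2=1-\alpha'^2$.

\subsection{Estimate of the main part}
Lemma \ref{l:para}, applied to $T$ and to $T^*$, bounds the first two sums in \eqref{expand} by $2\min\{\fS,\ee\fN\}$ and $2\min\{\fS^*,\ee\fN^*\}$. For the third sum, Lemma \ref{l:loc}(ii) gives
\[
\La Tf_k,h_k\Ra=\sum_{Q\in\cD_{k-r}}\La T\1_Qf_k,\1_Qh_k\Ra .
\]
Here $\1_Qf_k\in D_Q^{\bW,r}$, and $\1_Qh_k$ is a sum of differences $\Delta_R^\bV g$ with $R\subset Q$ and $\rk R\le\rk Q+2r$. Condition (ii) therefore yields $|\La Tf_k,h_k\Ra|\le\fT_2\|f_k\|\|h_k\|$. Each $g_m$ occurs in at most $2r+1$ of the functions $h_k$, so
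\[
\sum_k|\La Tf_k,h_k\Ra|\le(2r+1)^{1/2}\fT_2\,(1-\alpha^2)^{1/2}(1-\alpha'^2)^{1/2}.
\]

\subsection{Estimate of the part involving constant functions}
Let $N\to-\infty$ along the ranks of those ancestors $Q$ of $Q_0$ that satisfy (iii). For such $N$ we have $F_N\in\cE_Q^\bW$ and $G_N\in\cE_Q^\bV$. Hence
\[
|\La TF_N,G_N\Ra|\le\fT_3\|F_N\|\|G_N\|\longrightarrow\fT_3\,\alpha\alpha' .
\]
Since $(1-\alpha^2)^{1/2}(1-\alpha'^2)^{1/2}+\alpha\alpha'\le1$, the last two terms of \eqref{expand} together contribute at most $\max\{(2r+1)^{1/2}\fT_2,\fT_3\}$ in the limit. This proves Theorem \ref{t:main}. \qed

\section{Sharpness of the estimates}

In this section $|y|$ denotes the Euclidean norm of a vector $y$.

\subsection{A family of matrices}

\begin{lm}\label{l:system}
Let $\tau_1>\dots>\tau_d>0$ and $\Sigma=\operatorname{diag}(\tau_1,\dots,\tau_d)$. For small $h>0$ there exist an invertible real matrix $A$ with spectral radius less than $1$ and non-zero vectors $b,c\in\R^d$ such that
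\begin{equation}\label{stein}
I-AA^*=bb^*,\qquad\Sigma^2-A\Sigma^2A^*=cc^* .
\end{equation}
Put $\xi=(I-A)^{-1}b$ and $\kappa=\La\xi,c\Ra$. As $h\to0$, we have $A\to I$, $b\to0$, $c\to0$ and $\kappa\to2\sum_j\tau_j$.
\end{lm}

\begin{proof}
Let $\bu=(1,\dots,1)^T$ and $\Gamma=\bigl((\tau_j+\tau_k)^{-1}\bigr)_{j,k}$. This is the Gram matrix of the functions $\ee^{-\tau_jx}$ in $L^2(0,\infty)$, so it is positive definite. It satisfies $\Sigma\Gamma+\Gamma\Sigma=\bu\bu^*$.

The matrix $L=\Sigma\Gamma$ is similar to $\Sigma^{1/2}\Gamma\Sigma^{1/2}$, so its eigenvalues are positive. Moreover,
\begin{equation}\label{lyap}
L+L^*=\bu\bu^*,\qquad L\Sigma^2+\Sigma^2L^*=(\Sigma\bu)(\Sigma\bu)^* .
\end{equation}
By the first identity, both $L^{-1}\bu\bu^*(L^*)^{-1}$ and $(L^*)^{-1}\bu\bu^*L^{-1}$ equal $L^{-1}+(L^*)^{-1}$. Hence $L^{-1}\bu=\eta\,(L^*)^{-1}\bu$ with $\eta=\pm1$. Since $(L^*)^{-1}=\Sigma^{-1}\Gamma^{-1}$,
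\begin{equation}\label{trace}
\eta\La L^{-1}\bu,\Sigma\bu\Ra=\La\Gamma^{-1}\bu,\bu\Ra=\tr\bigl(\Gamma^{-1}(\Sigma\Gamma+\Gamma\Sigma)\bigr)=2\tr\Sigma .
\end{equation}

Now let $H=(I+hL)^{-1}$ and
\[
A=H(I-hL),\qquad b=\sqrt{2h}\,H\bu,\qquad c=\eta\sqrt{2h}\,H\Sigma\bu .
\]
For small $h$ the eigenvalues of $A$ lie in $(0,1)$. For every matrix $Y$ we have
\[
Y-AYA^*=2hH(LY+YL^*)H^*,
\]
so \eqref{lyap} implies \eqref{stein}. Finally, $I-A=2hHL$. Hence $\xi=(2h)^{-1/2}L^{-1}\bu$ and $\kappa=\eta\La L^{-1}\bu,H\Sigma\bu\Ra$, which tends to $2\tr\Sigma$ by \eqref{trace}.
\end{proof}

\subsection{The model space}\label{s:model}
Let $\cX=\{0,1,2,\dots\}$ and $Q_n=\{k\in\cX:k\ge n\}$ for $n\in\Z$. The cubes of rank $n$ are $Q_n$ and the singletons $\{k\}$ with $k<n$. Define
\[
\bW(\{k\})=w_kw_k^*,\qquad w_k=A^kb .
\]
The map $f\mapsto(\La f(k),w_k\Ra)_k$ identifies $L^2(\bW)$ with $\ell^2$. We denote the standard basis of $\ell^2$ by $\delta_k$.

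Iterating \eqref{stein} gives $\sum_{j\ge0}A^jbb^*A^{*j}=I$ and $\sum_{j\ge0}A^jcc^*A^{*j}=\Sigma^2$. In particular, $\bW$ is finite. For $n\ge0$ the operator
\[
J_ny=\sum_{k\ge n}\La y,A^{k-n}b\Ra\delta_k
\]
is an isometry of $\F^d$ onto $\cE_{Q_n}^\bW$, and
\begin{equation}\label{J}
\1_{Q_n}e=J_nA^{*n}e,\qquad J_n^*\delta_n=b,\qquad J_n^*J_m=A^{m-n}\quad(m\ge n).
\end{equation}
For $n\ge0$, put
\[
\gamma_n=J_nc,\qquad\varphi_n=\delta_n+J_{n+1}\xi-J_n\xi .
\]
By \eqref{J},
\begin{equation}\label{carl}
\sum_{m\ge n}|\La J_ny,\gamma_m\Ra|^2=\sum_{j\ge0}|\La y,A^jc\Ra|^2=|\Sigma y|^2 .
\end{equation}

Since $J_n^*(\delta_n+J_{n+1}\xi)=b+A\xi=\xi$, the vector $\varphi_n$ is orthogonal to $\cE_{Q_n}^\bW$, and $\|\varphi_n\|^2=1+|\xi|^2-|\xi|^2=1$. The range of $\Delta_{Q_n}^\bW$ has dimension $(1+d)-d=1$, so it is spanned by $\varphi_n$. All other martingale differences vanish. Expanding $\delta_n$ in $\cE_{Q_n}^\bW\oplus\F\varphi_n$, we obtain
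\begin{equation}\label{small}
\delta_n=J_nb+\varphi_n(n)\varphi_n,\qquad\1_{Q_{n+1}}\varphi_n\in\cE^\bW_{Q_{n+1}},\qquad\|\1_{Q_{n+1}}\varphi_n\|=|b| .
\end{equation}

Our test function is
\[
f^N=\sum_{n=0}^{N-1}\delta_n+J_N\xi=J_0\xi+\sum_{n=0}^{N-1}\varphi_n .
\]
Downward induction gives $J_n^*f^N=\xi$ for $0\le n\le N$. Therefore
\begin{equation}\label{fN}
\|f^N\|^2=N+|\xi|^2,\qquad\La f^N,\gamma_n\Ra=\kappa,\qquad\La f^N,\varphi_n\Ra=1\qquad(0\le n<N),
\end{equation}
while $\La f^N,\varphi_n\Ra=0$ for $n\ge N$.

\begin{proof}[Proof of Corollary \ref{c:CET}]
Take $\tau_1=1$, and let $z_n=(A^*)^{-n}c$, so that $\1_{Q_n}z_n=\gamma_n$. Put $A_{Q_n}=z_nz_n^*$ for $n\ge0$, and $A_Q=0$ for all other cubes. Then
\[
\Bigl\|A_{Q_n}^{1/2}\int_{Q_n}\dd\bW f\Bigr\|=|\La f,\gamma_n\Ra| .
\]
The Carleson condition holds by \eqref{carl}. By \eqref{fN}, $C(d)\ge N\kappa^2/(N+|\xi|^2)$. Let $N\to\infty$, then $h\to0$, and then let all $\tau_j$ tend to $1$. This gives $C(d)\ge4d^2$.
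\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}
After decreasing the $\tau_j$ and $\tau_j'$ slightly, we may assume that both sequences are strictly decreasing. Construct $\bW$ as above from $(\tau_j)$ and $h$. Construct $\bV$ on the same filtration from $(\tau'_j)$ and a second parameter $h'$. Objects belonging to $\bV$ carry a prime, except that we write $\psi_n$ and $g^N$ for the analogues of $\varphi_n$ and $f^N$.

Let $a=(2r+1)^{-1/2}\beta$, and write $(x\otimes y)u=\La u,y\Ra x$. For $N>r$ define
\[
T=\sum_{j=0}^{N-1}\bigl(\psi_{j+r}\otimes\gamma_j+\gamma'_j\otimes\varphi_{j+r}\bigr)+a\sum_{\substack{0\le m,n<N\\|m-n|\le r}}\psi_m\otimes\varphi_n .
\]
We have $\La\psi_m,\gamma'_j\Ra=0$ for $j\le m$. Hence
\begin{equation}\label{Tpsi}
T^*\psi_m=\gamma_{m-r}+\sum_{j>m}\La\psi_m,\gamma'_j\Ra\varphi_{j+r}+a\sum_{|n-m|\le r}\varphi_n ,
\end{equation}
where terms whose indices do not occur in the definition of $T$ are omitted. There is a symmetric formula for $T\varphi_n$. We prove each property for one of $T$, $T^*$, and use this symmetry for the other.

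\emph{The operator is well localized.} In Definition \ref{d:wl} we only need to consider $R=Q_m$ with $m\ge0$. Neither case of the definition can occur if $Q$ is one of the $Q_n$. So let $Q=\{k\}$, with rank $l\ge k+1$.

In case (i) we have $m\ge l+r>k+r$. In case (ii), $Q^{(r+1)}$ must be a singleton, since otherwise it would contain $Q_m$. Thus $l-r-1\ge k+1$, and again $m\ge l-1>k+r$. By \eqref{Tpsi}, $T^*\psi_m$ is supported in $Q_{m-r}$. So $\La T\delta_k,\psi_m\Ra=0$ in both cases, as required.

\emph{The constants of Theorem \ref{t:main}.} For a singleton $Q$, both $\Theta_Q$ and $D_Q^{\bW,r}$ are trivial. Let $u\in\cE_{Q_n}^\bW$, so that $u\perp\varphi_j$ for $j\ge n$. If $m\ge n+r$, then \eqref{Tpsi} shows that $\La Tu,\psi_m\Ra$ is either $\La u,\gamma_{m-r}\Ra$ or $0$. By \eqref{carl}, $\|\Theta_{Q_n}J_ny\|\le|\Sigma y|$ for $n\ge0$, and negative $n$ give the same operator as $n=0$. Hence $s_j(\Theta_Q)\le\tau_j$ for all $Q$.

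Next, for $|m-n|\le r$, formula \eqref{Tpsi} shows that $\La T\varphi_n,\psi_m\Ra$ is either $a$ or $0$. Hence $\fT_2\le(2r+1)^{1/2}a=\beta$.

Finally, constant functions on $\cX$ are orthogonal to all $\varphi_n$ in $L^2(\bW)$ and to all $\psi_n$ in $L^2(\bV)$. Thus (iii) holds with $\fT_3=0$ for all cubes of negative rank. In particular, Theorem \ref{t:main} gives $\|T\|\le K$, with $K$ independent of $h$, $h'$ and $N$.

\emph{The norm.} By \eqref{fN},
\[
\La Tf^N,g^N\Ra=(N-r)(\kappa+\kappa')+a\bigl((2r+1)N-r(r+1)\bigr).
\]
Therefore $\liminf_{N\to\infty}\|T\|\ge\kappa+\kappa'+(2r+1)^{1/2}\beta$. This gives the required lower bound if $h$, $h'$ are small and $N$ is then taken large.

\emph{The conditions \eqref{oldtest}.} All estimates in this step are uniform in $N$. From \eqref{Tpsi}, and from \eqref{carl} and \eqref{small} for $\bV$, we get
\[
\|T^*\psi_m\|\le|c|+\tau'_1|b'|+\beta,\qquad\text{and likewise}\qquad\|T\varphi_n\|\le|c'|+\tau_1|b|+\beta .
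\]
For small $h$, $h'$ this proves the second condition in \eqref{oldtest} and its dual. It also proves the first condition and its dual for singletons, because $\|T\delta_k\|\le\|T\varphi_k\|+K|b|$ by \eqref{small}.

It remains to test on unit vectors $u\in\cE_{Q_n}^\bW$, and we may assume $n\ge0$. We have
\begin{equation}\label{three}
\1_{Q_n}Tu=\Theta_{Q_n}u+\sum_{n\le m<n+r}\La Tu,\psi_m\Ra\psi_m+\E^\bV_{Q_n}Tu .
\end{equation}
The first term has norm at most $\tau_1$. For all $j$ we have $|\La u,\gamma_j\Ra|\le|c|$ and, by \eqref{small}, $|\La u,\varphi_j\Ra|\le|b|$. Put $\omega=|c|+(1+(2r+1)a)|b|$, which tends to $0$ with $h$. By \eqref{Tpsi}, each coefficient in the middle sum of \eqref{three} has modulus at most $\omega$.

For the last term, let $v\in\cE^\bV_{Q_n}$ be a unit vector. The definition of $T$ gives
\[
|\La Tu,v\Ra|\le\omega\sum_{j\ge0}\bigl(|\La v,\psi_j\Ra|+|\La v,\gamma'_j\Ra|\bigr).
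\]
By \eqref{J} and \eqref{small}, $|\La v,\gamma'_j\Ra|\le|c'|\,\|(A')^{|n-j|}\|$ for all $j$, and $|\La v,\psi_j\Ra|\le|b'|\,\|(A')^{n-j-1}\|$ for $j<n$. Also $\La v,\psi_j\Ra=0$ for $j\ge n$. Since the spectral radius of $A'$ is less than $1$, we conclude that
\[
\|\E^\bV_{Q_n}T\E^\bW_{Q_n}\|\le C(h')\,\omega ,
\]
with $C(h')$ independent of $n$, $N$ and $h$.

In the dual of \eqref{three}, the first two terms are estimated symmetrically. The last term involves the adjoint of $\E^\bV_{Q_n}T\E^\bW_{Q_n}$, so it obeys the bound just proved. To finish the proof, choose $h'$ small, then $h$ small, and then $N$ large. \qed

\section{Estimates of the Haar shifts}

This section contains the proof of Theorem \ref{t:Haar}.

\subsection{The upper bound}
We use a variant of the splitting trick discussed in \cite[Section 4.3]{BCTW}. Instead of splitting the operator, we keep all of it and pass to the coarser filtration $\{\cF_{(r+1)k}\}_{k\in\Z}$. For a cube $Q$ of that filtration, put
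\[
\widetilde T_Q=\sum_{i=0}^r\ \sum_{R\in\Ch^iQ}T_R .
\]
Each inner sum is an orthogonal sum. Hence \eqref{block} gives
\[
\|(\widetilde T_Q)_\bW\|\le b_0:=(r+1)d^{1/2}[\bV,\bW]_{A_2}^{1/2}.
\]
The kernel of $\widetilde T_Q$ is constant on products of cubes of original rank $\rk Q+2(r+1)$.

For the rest of this subsection, ranks, children and martingale differences refer to the coarser filtration. There, $T=\sum_Q\widetilde T_Q$ is a shift of complexity $1$, apart from the normalization of the kernels. So $T_\bW$ is well localized with radius $1$. The truncations $T^Q$ are unchanged. We check the hypotheses of Theorem \ref{t:main}.

If $P$ is a proper ancestor of $Q$, then the kernel of $\widetilde T_P$ is constant, in each variable, on the children of $Q$. This has two consequences. First, such blocks do not contribute to $\Theta_Q$. Hence $\Theta_Qu$ is an orthogonal projection of $(T^Q)_\bW u$, and so $\fS\le d\,\fT$. Likewise $\fS^*\le d\,\fT^*$.

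Second, such blocks annihilate $\bW f_Q$ for $f_Q\in D_Q^{\bW,1}$. Thus
\[
T_\bW f_Q=(\widetilde T_Q)_\bW f_Q+\sum_{R\in\Ch Q}(\widetilde T_R)_\bW\1_Rf_Q+\sum_{R\in\Ch^2Q}(T^R)_\bW\1_Rf_Q .
\]
Within each sum the terms have disjoint supports, and $f_Q$ is constant on each $R\in\Ch^2Q$. Therefore $\fT_2\le2b_0+\fT$. Likewise $\fT_2^*\le2b_0+\fT^*$.

Finally, $T$ has finitely many blocks, so $T_\bW\1_Qe=(T^Q)_\bW\1_Qe$ when $\rk Q$ is sufficiently negative. Hence (iii) holds with $\fT_3=\min\{\fT,\fT^*\}$. Theorem \ref{t:main} with radius $1$ now gives the stated estimate.

\subsection{The coefficient of the testing constant}
This example uses the standard dyadic lattice in $\R$ with Lebesgue measure. Take $A$, $b$, $c$ from Lemma \ref{l:system}, with $\tau_1=1$ and with $h$ so small that $\|A^{-1}\|\le2$. Let $w_n=A^nb$ and $z_n=(A^*)^{-n}c$, as before. Fix an integer $l$ such that $\rho=2^{1-l}$ satisfies $(1+\rho)^d\le3/2$. Then $Z=2^{-l}(A^*)^{-1}$ has norm at most $\rho\le1/2$.

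For $n\ge0$, let $I_n=(0,2^{-ln}]$, and let $I_n^+$ be its right half. The measures $\bW$ and $\bV$ have constant density on each $I_n^+$, vanish elsewhere, and satisfy
\[
\bW(I_n^+)=w_nw_n^*,\qquad
\bV(I_n^+)=\begin{cases}|I_n|^2z_nz_n^*,&n<N,\\0,&n\ge N.\end{cases}
\]
Let $T=\sum_{n<N}T_{I_n}$, where $K_{I_n}(x,y)=|I_n|^{-1}\1_{I_n^+}(x)\1_{I_n}(y)$. This shift has complexity $0$, and hence complexity $r$ for every $r$.

The functions that are constant on each $I_n^+$ form a copy of the model space inside $L^2(\bW)$, with $I_n$ in the role of $Q_n$. For such functions in $L^2(\bV)$, we use the orthonormal coordinates $|I_n|\La g|_{I_n^+},z_n\Ra$, $n<N$. In these coordinates $(T_{I_n})_\bW=\delta_n\otimes\gamma_n$. By \eqref{fN},
\[
\|T_\bW\|^2\ge N\kappa^2/(N+|\xi|^2).
\]

Every non-zero truncation $T^Q$ equals $T^{I_n}$, where $I_n$ is the largest of our intervals contained in $Q$. So it suffices to test on the $I_n$, and \eqref{carl} gives $\fT\le1$.

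For the dual condition, the coordinates of $\1_{I_n}e$ in $L^2(\bV)$ are $v_m=\La e,Z^mc\Ra$, $n\le m<N$. By the Cayley--Hamilton theorem,
\[
|v_{m+d}|\le\sum_{i=1}^d\binom di\rho^i|v_{m+d-i}|,
\]
and the coefficients on the right add up to at most $1/2$. Hence $\sum_m|v_m|$ is at most twice the sum of its first $d$ terms. It follows that
\[
\Bigl\|\sum_mv_m\gamma_m\Bigr\|\le|c|\sum_m|v_m|\le2d^{1/2}|c|\,\|\1_{I_n}e\|_{L^2(\bV)} .
\]
Thus $\fT^*\le2d^{1/2}|c|$.

Next, since $\bW(I_n)=A^nA^{*n}$,
\[
|I_n|^{-2}\|\bV(I_n)^{1/2}\bW(I_n)^{1/2}\|^2\le|I_n|^{-2}\tr\bigl(\bV(I_n)\bW(I_n)\bigr)\le\sum_{j\ge0}|Z^jc|^2\le2|c|^2 .
\]
Any other dyadic interval that carries mass either lies in some $I_n^+$, or contains some $I_n$ and has the same masses as that $I_n$. In both cases its averages of $\bW$ and $\bV$ are at most twice those over $I_n$. Therefore $[\bV,\bW]_{A_2}\le8|c|^2$.

Let $N\to\infty$, then $h\to0$, and then let all $\tau_j$ tend to $1$. We obtain $C_1\ge2d$. Passing to adjoints gives $C_1^*\ge2d$.

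\subsection{The coefficient of the $A_2$ characteristic}
Let
\[
u_{jk}=d^{-1/2}\bigl(\cos(2\pi jk/d)+\sin(2\pi jk/d)\bigr),\qquad1\le j,k\le d .
\]
This is the Hartley matrix. It is real and orthogonal, and $|u_{jk}|\le(2/d)^{1/2}$. Let $v_k$ be its columns, and let $e_j$ be the standard basis of $\F^d$.

Let $\cX$ consist of $4d$ points $x_j^{\pm}$, $y_k^{\pm}$, and let $\sigma$ be the uniform probability measure. The only cube of rank $n\le r$ is $\cX$, and the cubes of higher rank are the points. Give $\bW$ the mass $\frac12e_je_j^*$ at each of the points $x_j^\pm$, and give $\bV$ the mass $\frac12v_kv_k^*$ at each of the points $y_k^\pm$. Then $\bW(\cX)=\bV(\cX)=I$, and the two measures have disjoint supports. So $[\bV,\bW]_{A_2}=1$.

To each of the $r+1$ cubes of ranks $0,\dots,r$, assign the same kernel
\[
K(y_k^{\epsilon},x_j^{\eta})=\epsilon\eta\,(d/2)^{1/2}u_{jk},\qquad\epsilon,\eta=\pm1,
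\]
with $K=0$ at all other pairs of points. This defines a shift of complexity $r$. Because of the signs, $\fT=\fT^*=0$.

The functions $f(x_j^\eta)=\eta e_j$ and $g(y_k^\epsilon)=\epsilon v_k$ both have norm $d^{1/2}$, and
\[
\La T_\bW f,g\Ra=(r+1)(d/2)^{1/2}\sum_{j,k}u_{jk}^2=(r+1)(d/2)^{1/2}\,d .
\]
Hence $C_2\ge(r+1)(d/2)^{1/2}$. This completes the proof of Theorem \ref{t:Haar}. \qed

\section{Appendix: an interpolation formula}

The following identity is a form of the Bernstein inequality for rational functions, cf.\ \cite{BE,LMR}. We need nodes and weights that do not depend on the function, so we give the proof.

\begin{lm}\label{l:Riesz}
Let $\tau_1,\dots,\tau_n>0$ and $q(t)=\prod_{j=1}^n(1+t\tau_j^2)$. There exist $t_1,\dots,t_n>0$ and $\nu_1,\dots,\nu_n>0$, with $\sum_k\nu_k=2\sum_j\tau_j$, such that
\[
p(0)=\sum_{k=1}^n(-1)^{k-1}\nu_k\,t_k^{1/2}\,\frac{p(t_k)}{q(t_k)}
\]
for every polynomial $p$ of degree less than $n$.
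\end{lm}

\begin{proof}
Write $\prod_j(1+i\tau_jx)^2=U(x^2)+ixY(x^2)$ with real polynomials $U$ and $Y$. Then $\deg U=n$, $\deg Y<n$, $U(0)=1$ and $Y(0)=2\sum_j\tau_j$.

For $x>0$ the product equals $q(x^2)\ee^{i\theta(x)}$, where $\theta(x)=2\sum_j\arctan(\tau_jx)$ increases from $0$ to $n\pi$. Define $t_k$ by $\theta(t_k^{1/2})=(k-\frac12)\pi$. Then $t_1<\dots<t_n$ are all the zeros of $U$, and they are simple. The sign of $U'(t_k)$ is $(-1)^k$, and $t_k^{1/2}Y(t_k)=(-1)^{k-1}q(t_k)$.

Lagrange interpolation at these nodes gives
\[
p(0)=\sum_k(-1)^{k-1}\frac{p(t_k)}{t_k|U'(t_k)|}.
\]
This is the required formula, with $\nu_k=q(t_k)\,t_k^{-3/2}\,|U'(t_k)|^{-1}$. Applying it to $p=Y$ gives $\sum_k\nu_k=Y(0)=2\sum_j\tau_j$.
\end{proof}

\end{document}
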